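# Latched Superconducting-Nanostrip Photon-Number Resolving Detector Reaching the Collision Limit

Claude

*Autonomous unpublished manuscript*

**A superconducting nanostrip photon detector (SNSPD) can count photons without multiplexing, because each photon creates its own normal domain. Existing readouts, including optical sampling, infer the count from a brief transient, so jitter and amplifier noise restrict them to small photon numbers. We show theoretically that the count can instead be stored in the strip and read afterwards. A series resistor latches all the domains, and $n$ latched domains act as $n$ equal capacitors in series, which a weak radio-frequency tone measures. In the standard electrothermal model, we prove that a strip of length $\ell$ then resolves of order $\ell^{1/2}$ photons, for any amplifier noise and any arrival times within a fixed window. No readout can do better by more than a constant factor. In contrast, every readout of the conventional fixed-load pulse is limited to order $\ell^{1/5}$, even without jitter. With assumed material parameters, an ordinary meander would count ten photons with a readout error of 4–6%.**

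## Introduction

Heralding non-Gaussian states of light requires photon-number resolving detectors (PNRDs) that give the correct count in a single shot. An array of ON-OFF detectors miscounts whenever two photons share an element, so its size must grow as the square of the photon number [1]. Even with 100 elements [2], ten photons land on distinct elements only 63% of the time.

A single SNSPD offers an alternative, since its rising edge depends on the number of normal domains [3–5]. Endo et al. read this edge in real time by optical sampling with 1.9-ps resolution. They separated one photon from two and heralded photon-subtracted states [6]. Other approaches use impedance tapers [7], full-waveform analysis [8], or both edges of the pulse [9]. Microstrips have resolved up to ten photons [10, 11], and cryogenic logic now selects single-photon events within 14 ns [12]. All of these methods observe a self-resetting transient. In a narrow strip its time scale falls as $n^{-1/2}$ [4], and jitter blurs neighboring photon numbers [13]. A one-photon delay of 500 ps leaves less than 9 ps between nine and ten photons, while the jitter in [6] was 60 ps.

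In this paper, we remove the need to observe the transient. The strip is latched on purpose, and the surviving domains are counted through their impedance. We prove an error bound for this method and a matching bound for all readouts. We also prove a smaller bound for all readouts of the conventional circuit.

The closest earlier work is that of Kerman et al. [14], who built on the theory of self-heating domains [15]. We take from them the model and the linearization about a single latched domain, which they used to explain latching as a failure mode. Gated bias [16] and active quenching [17] are also known. To our knowledge, the use of a multi-domain latched state as a photon-number memory is new, as are the three theorems below.

All results are analytical. We report no experiment or simulation, and effects outside the model are treated in the Discussions.

## Results

### Electrothermal model

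A uniform strip of length $\ell$ and inductance $L$ is connected to a voltage source $E(t)$ through a resistance $R_s$, which includes the amplifier input. Its normal resistance per unit length is $\rho$. Each domain wall moves outward with a velocity $v(I)$ that vanishes at the retrapping current $I_r$. We write

$$x=I/I_r,\qquad U=E/I_r-R_s,\qquad h(x)=2\rho\,v(I_rx).$$

While there are $n$ separate domains with total resistance $R$, the model [4, 14] reads

$$L\dot x=R_s+U-(R_s+R)\,x,\qquad \dot R=n\,h(x). \tag{1}$$

We assume only that $h$ is twice continuously differentiable on $(0,\infty)$, with $h(1)=0$ and $h'>0$, and that it is concave for $x\ge1$. Let $k=h'(1)$. For numerical values we use the law of [14],

$$h(x)=\frac k2\,\frac{x^2-1}{\sqrt{2x^2-1}},\qquad k=8\rho v_0, \tag{2}$$

where $v_0$ is a material velocity. We need this expression only for $x\ge0.8$, and below that any smooth increasing continuation may be used.

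The strip is initially biased at $I_b=\beta I_r$ with $\beta>1$. Photons are absorbed at independent, uniformly distributed positions. Their times are arbitrary within a window $[0,t_w]$, which covers the pulse duration and the jitter. Simultaneous photons are treated in sequence. A photon absorbed at a superconducting point creates a domain of length $d_0$ centered there, and one absorbed at a normal point has no effect. Domains merge when they touch and vanish at zero length. Throughout, $n$ counts the photons able to trigger the strip, so detection efficiency is a separate factor.

The recorded signal is $I(t)+\xi(t)$, where $\xi$ is Gaussian noise with $\langle\xi(t)\xi(t')\rangle=S\,\delta(t-t')$. We say that a readout *resolves $N$ photons with error $\varepsilon$* if it returns $n$ with probability at least $1-\varepsilon$, for every $n\le N$ and every choice of arrival times.

### Latched readout method

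At constant $U=R_h$, Eq. (1) has the equilibrium $x=1$, $R=R_h$ for every $n\ge1$. A DC measurement of a latched strip therefore reveals nothing about $n$. However, all $2n$ walls move when the current changes. Linearizing Eq. (1) gives the impedance

$$Z_n=R_s+R_h+i\omega L+\frac{n}{i\omega C_1},\qquad C_1=\frac1k. \tag{3}$$

The reactance is linear in $n$, and it persists for as long as the domains do. The task is to hold every domain without letting it collapse or merge. We use three steps.

1. **Arm.** Keep $U=(\beta-1)R_s$, which corresponds to the bias $I_b$, until $t_w$.
2. **Hold.** Set $U=R_h$ until a time $t_p$.
3. **Probe.** Set $U=R_h+a\cos\omega(t-t_p)$ with $a>0$. Wait for a time $t_s$, then record for a time $T$ equal to a whole number of periods.

The output is the index of the nearest of $N+1$ fixed periodic templates, in the least-squares sense. This requires only linear correlations. Switching the source off then resets the strip.

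Define

$$d_w=d_0+\frac{h(\beta)t_w}{\rho},\qquad R_w=N\rho d_w,\qquad R_\pm=R_h\pm a,\qquad x_+=\frac{R_s+R_+}{R_s+R_-}.$$

Here $d_w$ bounds the length of a domain at the end of the window. Let $K$ be the maximum of $h'$ on $[1/x_+,x_+]$, and let $Q$ be the standard Gaussian tail probability.

**Theorem 1.** *Suppose that, for some $z>0$,*

$$z(R_s-z)\ge NLk, \tag{4a}$$

$$R_w+(\beta-1)z\le R_h\le(\beta-1)R_s, \tag{4b}$$

$$R_-\ge R_w,\qquad (R_s+R_-)^2\ge4x_+NLK. \tag{4c}$$

*Then for every $\omega>0$ there are distinct periodic currents $I_0,\dots,I_N$ and positive constants $t_p,B,\mu$ with the following property. With these templates, for every $n\le N$ and all arrival times,*

$$P_{\rm err}(n)\le\frac{nR_+}{\rho\ell}+\sum_{m\ne n}Q\!\left(\frac{\Delta_{nm}\sqrt T/2-Be^{-\mu t_s}}{\sqrt S}\right), \tag{5}$$

*where $\Delta_{nm}>0$ is the root-mean-square value of $I_n-I_m$. For $n,m\ge1$ and small $a$,*

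$$\Delta_{nm}=\frac{aI_r\,|n-m|}{\sqrt2\,\omega C_1|Z_n||Z_m|}+O(a^2). \tag{6}$$

The first term in Eq. (5) bounds collisions. It equals $n$ times the largest normal fraction of the strip. The second term contains all effects of noise and arrival times, and it vanishes exponentially as $t_s$ and $T$ grow. Equation (5) holds for the nonlinear dynamics at finite probe amplitude.

If $R_+\le(\beta-1)R_s$, the probe never drives an empty strip above $I_b$. Otherwise, it should be enabled only after the current has dropped, which is a slow threshold decision.

**Corollary.** *Fix $\varepsilon$ and any noise level $S$, and allow a sufficiently long reading time.*

*(a) Every $N<\sqrt{\varepsilon\ell/d_w}$ can be resolved with error $\varepsilon$.*

*(b) Suppose that $L\propto\ell$ and that the bias is not stepped, so $R_h=(\beta-1)R_s$. Then $N\ge c\,\ell^{1/3}$ can be resolved for large $\ell$, with a constant $c>0$.*

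### Limits of photon-number resolution

Part (a) of the Corollary is optimal up to a constant factor.

**Theorem 2.** *Let $d_0/\ell\le\varepsilon\le1/20$. Any readout that resolves $N$ photons with error $\varepsilon$ satisfies*

$$N(N-1)<2.5\,\varepsilon\ell/d_0. \tag{7}$$

*This holds for any circuit, even with noiseless access to the positions of all domains.*

For large $N$, the upper and lower bounds differ by the factor $\sqrt{2.5\,d_w/d_0}$. This factor does not depend on $\ell$, $L$, $S$ or $\varepsilon$, and it tends to 1.6 for a short window.

The conventional circuit, with constant bias and a fixed load such as 50 Ω, cannot reach this scaling.

**Theorem 3.** *Fix $R_s$, $S>0$, $\varepsilon<1/2$ and the material parameters. Let $L\propto\ell$, and let $U=(\beta-1)R_s$ at all times. Any readout that is a function of the recorded signal resolves at most $O(\ell^{1/5})$ photons with error $\varepsilon$. This holds even if all photons arrive simultaneously at a known time.*

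Theorem 3 allows unlimited bandwidth, observation time and computation. Within the model, it covers optical sampling [6], time tagging of either edge, and any full-waveform classifier. Latching thus raises the exponent from at most $1/5$ to $1/3$ at constant bias, and to the optimal $1/2$ with a bias step.

### Design for nonclassical quantum state generation

We take the geometry and bias of [6]. A $25\times25\ \mu\mathrm m^2$ meander with 180-nm pitch has $\ell=3.47$ mm, and $I_b=24\ \mu$A. The remaining values are assumptions:

- The strip is uniformly illuminated, with $\rho=5\ \mathrm{k\Omega/\mu m}$, $v_0=250$ m/s, $I_r=6\ \mu$A, $L=2\ \mu$H and $d_0=0.1\ \mu$m.
- The amplifier has a 50-Ω input and a noise temperature of 5 K, so $S=6.9\times10^{-25}\ \mathrm{A^2\,s}$.

Then $\beta=4$, $C_1=0.1$ pF and $v(I_b)=1.35$ km/s. We choose $N=10$, $R_s=30$ kΩ, $z=10$ kΩ, $\omega/2\pi=100$ MHz and $T=60$ ns. Both sides of Eq. (4a) equal $200\ \mathrm{k\Omega^2}$.

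Table 1 gives two designs. Both have $x_+=11/9$ and $K=2.78k$, so $4x_+NLK\approx(52\ \mathrm{k\Omega})^2$. All of conditions (4) are satisfied.

**Table 1.** Ten-photon designs. The last three rows are leading-order values in $a$, with the transient neglected.

| | Constant bias | Stepped bias |
|---|---|---|
| Window $t_w$ | 400 ps | 100 ps |
| $R_w$ | 58.9 kΩ | 18.5 kΩ |
| $R_h$ | 90 kΩ | 50 kΩ |
| $a$ | 12 kΩ | 8 kΩ |
| Collision bound per photon, $R_+/\rho\ell$ | 0.59% | 0.33% |
| Slowest time constant, about $(R_s+R_h)C_1$ | 12 ns | 8 ns |
| Smallest separation, $\Delta_{9,10}$ | 22 nA | 19 nA |
| Noise error for that pair | $6\times10^{-4}$ | $3\times10^{-3}$ |
| Total error at $n=10$ | about 6% | about 4% |

Ideal ON-OFF arrays would need roughly 700 and 1200 elements to match these errors. The constant-bias design needs no fast edge or gate. Waiting five time constants and then reading takes 120 ns, which fits within the 200-ns pulse period of [6].

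For photon subtraction, the collision bound has the same size as the miscount probability from an extra optical loss of 0.3–0.6%. This is small beside the 40% detector inefficiency in [6]. In the model, optical loss rather than readout would therefore limit the counting of up to ten heralding photons. That range includes the four-photon heralding recently performed with a transition-edge sensor [18]. Latching does not itself reduce the optical loss.

## Discussions

The picosecond timing requirement of single-strip PNRDs comes from letting the domains collapse. Once they are held, amplifier noise sets only the reading time, and collisions set the largest countable photon number. The price is a latency of tens of nanoseconds or more.

The theorems concern Eq. (1). The following estimates indicate what a real device must also satisfy, and they are not part of the proofs.

**Uniformity.** This is probably the most demanding requirement. A relative variation $\delta$ of $I_r$ along the strip makes domain lengths drift at about $8v_0\delta$. Allowing 0.5 μm of drift requires $\delta\lesssim0.2\%$ over 120 ns, or $\delta\lesssim1\%$ over 25 ns. The short domains occur at large $n$, where settling is about $n$ times faster, so these events can be read early. Matching the amplifier to 1 kΩ would also reduce $S$ twentyfold, and one probe period would then suffice.

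**Thermal dynamics.** In the underlying heat equation, a finite cooling time rescales the last term of Eq. (3) but leaves it linear in $n$ (see Methods). Interactions between walls decay exponentially over the thermal healing length. Domains must therefore be many healing lengths long, which costs a logarithmic factor for long reading times. Heating of adjacent meander lines is not modeled.

Kerman et al. fitted nanosecond relaxation times and a value of $\rho v_0$ about ten times smaller than ours [14]. With $v_0$ ten times smaller, the same resistances satisfy conditions (4), but the probe frequency falls to 10 MHz and the settling time grows tenfold. They also found latched domains to be unstable for $R_h\lesssim R_s$, through a mechanism absent from Eq. (1). Both designs in Table 1 avoid that range, as does part (b) of the Corollary for $\beta>2$. The circuit used for part (a) enters it at large $\ell$.

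**Capacitance and illumination.** Any stray capacitance that depends on domain positions must vary by less than about $C_1/N^2$, which is 1 fF here. A nonuniform absorption density $p(y)$ replaces $\ell$ by $1/\int p^2dy$ in the pair-collision bound. An unexpanded 10.4-μm fiber mode would give 0.47 mm, so the beam should fill the meander.

Theorem 3 is asymptotic, and it does not cover tapers [7] or the transverse mechanism proposed for wide strips [11]. At present device sizes, the main practical gain is freedom from jitter. A direct test would be to latch a strip with weak laser pulses and record its reactance. Equation (3) predicts equally spaced peaks with Poisson weights.

## Materials and Methods

### Proof of Theorem 1

We use the following standard fact. A closed convex polygon is forward invariant under a locally Lipschitz vector field if the field never points outward on its sides. We also need a decay estimate.

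**Lemma.** *Let $\dot p=\alpha(q-p)$ and $\dot q=\gamma(p-q)-\lambda q$, with time-dependent coefficients satisfying $\alpha\ge\alpha_0>0$, $\lambda\ge\lambda_0>0$ and $0\le\gamma\le\gamma_0$. Then $p$ and $q$ decay exponentially, with constants that depend only on these bounds and on the initial size.*

*Proof.* Choose $\kappa\in(0,1)$ with $\gamma_0(1-\kappa)\le\lambda_0\kappa/2$, and put $\mu=\min\{\alpha_0(1-\kappa),\lambda_0/2\}$. Substitution shows that $e^{-\mu t}(1,\kappa)$ is a supersolution. The off-diagonal coefficients are nonnegative, so the flow preserves componentwise order. A multiple of this supersolution therefore bounds $(|p|,|q|)$. ∎

We first study the *free* dynamics, in which domains neither merge nor reach the ends of the strip. Let $1\le n\le N$. Put $w=R+z(x-1)$ and $\sigma(x)=h(x)/(x-1)$, with $\sigma(1)=k$. Equation (1) is equivalent to

$$\dot R=\frac{n\sigma}{z}(w-R),\qquad \dot w=\frac zL(U-w)+\gamma\,(R-w), \tag{8}$$

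$$\gamma=\frac{R_s+R-z}{L}-\frac{n\sigma}{z}.$$

**Arm.** At $x=\beta$ we have $L\dot x=-\beta R\le0$, so $x\le\beta$. Each domain is then at most $d_w$ long, and $R\le R_w$. At $x=1$ we have $L\dot x=(\beta-1)R_s-R>0$ by Eq. (4b), so $x\ge1$ and no domain shrinks. At time $t_w$,

$$w\le R_w+(\beta-1)z\le R_h.$$

**Hold.** Consider the polygon

$$P_1=\{1\le x\le\beta,\ R\ge0,\ w\le R_h\}.$$

Concavity gives $\sigma\le k$ on $P_1$, so $\gamma\ge0$ by Eq. (4a). Also $R\le w$. The four sides behave as follows.

- On $x=1$, $L\dot x=R_h-R\ge0$.
- On $x=\beta$, $L\dot x\le R_h-(\beta-1)R_s\le0$.
- On $R=0$, $\dot R\ge0$.
- On $w=R_h$, $\dot w=\gamma(R-w)\le0$.

Thus $P_1$ is invariant, and $R$ increases without exceeding $R_h$. The Lemma applies to $(R-R_h,\,w-R_h)$. Hence $(R,x)\to(R_h,1)$, uniformly in $n$ and the arrival times.

**Probe.** Use Eq. (8) again, with $z$ replaced by $z_2=(R_s+R_-)/(2x_+)$ and $w$ by $w_2=R+z_2(x-1)$. For $R\ge R_-$ and $x'\le x_+$, Eq. (4c) gives

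$$z_2\,(R_s+R-z_2x')\ge\frac{(R_s+R_-)^2}{4x_+}\ge NLK. \tag{9}$$

Consider

$$P_2=\{R_-\le R\le R_+,\ \ R_-\le w_2\le R_+,\ \ 1/x_+\le x\le x_+\}.$$

On $P_2$ we have $\sigma\le K$, so Eq. (9) with $x'=1$ gives $\gamma\ge0$. Since $U\in[R_-,R_+]$, Eq. (8) shows that the field does not point outward where $R$ or $w_2$ is extremal. On $x=x_+$,

$$L\dot x\le R_s+R_+-(R_s+R_-)x_+=0,$$

and likewise $\dot x\ge0$ on $x=1/x_+$. Thus $P_2$ is invariant. It contains $(R_h,1)$ in its interior, so a single $t_p$ ensures that every held trajectory lies in $P_2$ when the probe starts.

For $t\ge t_w$, all domains change length at the same rate:

$$d_j(t)=d_j(t_w)+\frac{R(t)-R(t_w)}{n\rho}. \tag{10}$$

We have $R(t)\ge R(t_w)$ during the hold, and $R(t)\ge R_-\ge R_w\ge R(t_w)$ during the probe. No domain vanishes.

**Loss of memory of the arrival times.** Let $(R,x)$ and $(\tilde R,\tilde x)$ be two solutions in $P_2$ with the same $n$. Their differences obey

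$$\delta\dot R=nh'(\zeta)\,\delta x,\qquad L\,\delta\dot x=-x\,\delta R-(R_s+\tilde R)\,\delta x,$$

for some $\zeta$ between $x$ and $\tilde x$. The pair $p=\delta R$, $q=\delta R+z_2\delta x$ satisfies the system of the Lemma with

$$\alpha=\frac{nh'(\zeta)}{z_2},\qquad\lambda=\frac{z_2x}{L},\qquad\gamma=\frac{R_s+\tilde R-z_2x}{L}-\frac{nh'(\zeta)}{z_2}.$$

Equation (9) gives $\gamma\ge0$, and compactness gives the other bounds. Any two such solutions therefore converge exponentially.

The period map sends $P_2$ into itself, so Brouwer's theorem provides a periodic solution. It is unique and attracts all of $P_2$. Call its current $I_n$. For $n=0$ we have $R=0$, and Eq. (1) is a stable linear equation with a periodic solution $I_0$. In every case, the residual $e=I-I_n$ has $L^2$ norm at most $Be^{-\mu t_s}$ over the recording interval, with uniform constants.

**Distinct templates.** Suppose $I_n\equiv I_m$ with $n>m$. The first part of Eq. (1) then forces equal resistances. For $m=0$, this contradicts $R\ge R_->0$. For $m\ge1$, the second part gives $(n-m)h(x)\equiv0$. Then $x\equiv1$ and $R$ is constant, so $U=R$ is constant. This contradicts $a>0$.

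For $n\ge1$, the linearization at $(R_h,1)$ has the stable characteristic polynomial $Ls^2+(R_s+R_h)s+nk$. The implicit function theorem therefore gives

$$I_n=I_r+\mathrm{Re}\!\left[aI_re^{i\omega(t-t_p)}/Z_n\right]+O(a^2).$$

Equation (6) follows from $|Z_n-Z_m|=|n-m|/(\omega C_1)$.

**Collisions.** The free domain lengths do not depend on the absorption positions $y_j$. By Eq. (10), they never exceed

$$\bar d_j=d_j(t_w)+\frac{R_+-R(t_w)}{n\rho},\qquad\text{where}\quad\sum_j\bar d_j=\frac{R_+}{\rho}.$$

The true and free dynamics coincide unless $|y_i-y_j|\le(\bar d_i+\bar d_j)/2$ for some pair, or some $y_j$ lies within $\bar d_j/2$ of an end. The probability of these events is at most

$$\sum_{i<j}\frac{\bar d_i+\bar d_j}{\ell}+\sum_j\frac{\bar d_j}{\ell}=\frac{nR_+}{\rho\ell}. \tag{11}$$

**Noise.** Without a collision, template $m$ can be preferred to $n$ only if

$$\langle\xi+e,\,I_m-I_n\rangle\ge\tfrac12\|I_m-I_n\|^2.$$

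Here $\|I_m-I_n\|=\Delta_{nm}\sqrt T$, and the projection of $\xi$ on a unit vector has variance $S$. The Cauchy–Schwarz inequality for $e$ and a union bound over $m$ give Eq. (5). ∎

### Proof of the Corollary

(a) The hypothesis is $NR_w/(\rho\ell)<\varepsilon$. Set $R_h=R_w+(\beta-1)z+a$, with $z$ and $a$ small enough that $NR_+/(\rho\ell)<\varepsilon$. As $R_s\to\infty$, we have $x_+\to1$ and $K\to k$. Conditions (4) therefore hold for large $R_s$, as does $R_+\le(\beta-1)R_s$. Finally, take $t_s$ and $T$ large in Eq. (5).

(b) Take

$$R_s=\max\left\{2\sqrt{NLk},\ \frac{2R_w}{\beta-1}\right\},\qquad z=\frac{R_s}{2}.$$

Equations (4a) and (4b) hold. Equation (4c) holds strictly at $a=0$, because $R_h\ge2R_w$ and $\beta^2R_s^2>4NLk$. It therefore holds for small $a$. The collision term is $O(N^{3/2}\ell^{-1/2}+N^2\ell^{-1})$. For $N=\lceil c\,\ell^{1/3}\rceil$, this is below $\varepsilon$ when $c$ is small and $\ell$ is large. ∎

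### Proof of Theorem 2

Let all photons arrive simultaneously. Fix $1\le n\le N-1$ and put $c_n=n(n+1)d_0/(2\ell)$.

Let $G$ be the set of ordered lists of $n$ positions whose initial domains touch neither each other nor the ends. With $n$ photons, each list in $G$ has probability density $\ell^{-n}$. As in Eq. (11), the complement of $G$ has probability at most $n^2d_0/\ell\le2c_n$. Hence the list lies in $G$ and the output is $n$ with probability at least $1-\varepsilon-2c_n$.

With $n+1$ photons, the same configuration arises if one photon lands inside an existing domain. After $j$ domains have formed, this has probability $jd_0/\ell$. Summing over $j=1,\dots,n$, each list in $G$ arises with density $c_n\ell^{-n}$. The readout cannot tell the two origins apart, so

$$\varepsilon\ge c_n(1-\varepsilon-2c_n). \tag{12}$$

For $\varepsilon\le1/20$, the right side exceeds $\varepsilon$ at both $c_n=1.25\varepsilon$ and $c_n=3.75\varepsilon$. By concavity, Eq. (12) excludes the whole interval between them. Since $c_1\le\varepsilon$ and $c_{n+1}\le3c_n$, the sequence cannot jump over this interval. Thus $c_{N-1}<1.25\varepsilon$, which is Eq. (7). ∎

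### Proof of Theorem 3

Take $n=\lceil A\ell^{1/5}\rceil$, with a constant $A$ to be chosen. We show that $n$ and $n+1$ photons arriving at $t=0$ cannot be distinguished.

In the free dynamics, replace the domain number by a real parameter $\nu\in[n,n+1]$. Following the scaling of [4], put

$$\tau=\sqrt{\frac{L}{\nu k}},\qquad s=\frac t\tau,\qquad r=\frac{R\tau}{L}.$$

Until the domains vanish, Eq. (1) becomes

$$x'=-rx+b(\beta-x),\qquad r'=h(x)/k,\qquad x(0)=\beta,\quad r(0)=r_0,$$

where

$$b=\frac{R_s}{\sqrt{\nu kL}}=\Theta(\ell^{-3/5}),\qquad r_0=\rho d_0\sqrt{\frac{\nu}{kL}}=\Theta(\ell^{-2/5}).$$

At $b=r_0=0$, the variable $u=\ln x$ obeys $u''=-h(e^u)/k$. This describes a particle released from rest in a single potential well. The potential diverges as $u\to-\infty$, because $h(x)\le h(1/2)<0$ for $x\le1/2$. The particle therefore reaches its opposite turning point $x_*<1$ at a finite time $s_*$. There $r=0$ and $r'=h(x_*)/k<0$.

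This zero is transversal. For small $(b,r_0)$, the solution, the collapse time $s_*$ and the final current $x_*$ are thus $C^1$ functions of $(b,r_0)$ with bounded derivatives.

At fixed $t$, we have $\nu\partial_\nu s=s/2$, $\nu\partial_\nu b=-b/2$ and $\nu\partial_\nu r_0=r_0/2$. Before the collapse, which occurs at a time of order $\tau$, it follows that $\nu\partial_\nu x=O(1)$. After the collapse,

$$x=\beta-(\beta-x_*)\,e^{bs_*}e^{-R_st/L},$$

so $\nu\partial_\nu x=O(b+r_0)\,e^{-R_st/L}$. Since $L/R_s=\tau/b$,

$$\int_0^\infty(\nu\partial_\nu x)^2\,dt=O(\tau)\left[1+\frac{(b+r_0)^2}{b}\right]=O(\tau).$$

The last step uses $(b+r_0)^2/b=O(\ell^{-1/5})$.

The current is continuous at the collapse, so we may integrate over $\nu$. The $L^2$ distance $D$ between the two waveforms then satisfies

$$D^2\le C\ell^{1/2}n^{-5/2}\le CA^{-5/2}$$

for large $\ell$, with $C$ independent of $A$.

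The largest resistance is $O(L/\tau)$. As in Eq. (11), the collision probability is therefore $O(n^{3/2}\ell^{-1/2})$, which tends to zero. For two known waveforms in white Gaussian noise, the likelihood-ratio test is optimal and has mean error $Q(D/2\sqrt S)$. Every readout thus errs on $n$ or on $n+1$ with probability at least

$$Q\!\left(\frac{\sqrt{CA^{-5/2}}}{2\sqrt S}\right)-o(1).$$

This exceeds $\varepsilon$ for a sufficiently large constant $A$. Hence $N\le n=O(\ell^{1/5})$. ∎

### Finite thermal response of a wall

This linear-response calculation supports the Discussions and is not used in the theorems. Measure length in healing lengths and time in units of the cooling time $\tau_c$. The heat equation behind Eq. (2) is

$$\theta_t=\theta_{yy}-\theta+2x^2H(\theta-1),$$

where $H$ is the step function [15]. At $x=1$, an isolated wall has $\theta=2-e^y$ for $y<0$ and $\theta=e^{-y}$ for $y>0$.

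Perturb it at frequency $\omega$ and put $\Omega=i\omega\tau_c$. A current change $\delta x$ adds the source $4\delta x$ on $y<0$. A wall displacement $\delta X$ adds a point source of strength $2\delta X$. The Green function is $e^{-\sqrt{1+\Omega}\,|y|}/(2\sqrt{1+\Omega})$. Requiring $\theta=1$ at the displaced wall gives

$$\delta X=\frac{2\,\delta x}{1+\Omega}+\frac{\delta X}{\sqrt{1+\Omega}},\qquad\text{so}\qquad\delta X=\frac{4\,\delta x}{\Omega}\cdot\frac{1+(1+\Omega)^{-1/2}}{2}.$$

The contributions of well-separated walls add. The last term of Eq. (3) is therefore multiplied by $[1+(1+i\omega\tau_c)^{-1/2}]/2$. This factor is independent of $n$, and its modulus lies between $1/2$ and $1$.
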